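\documentclass[11pt,reqno]{amsart}
\usepackage{amsmath,amssymb}
\usepackage[round]{natbib}
\usepackage[margin=1in]{geometry}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{definition}[theorem]{Definition}
\numberwithin{equation}{section}
\newcommand{\E}{\mathsf E}
\renewcommand{\P}{\mathsf P}
\newcommand{\eps}{\epsilon}

\begin{document}

\title[Low Inflation Without Commitment]{Low Inflation Without Commitment:\\
The Long Run in Sargent's Learning Model}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We determine the long-run distribution of inflation in the static version of Sargent's model of a government that learns a misspecified Phillips curve by discounted least squares. Existing theory sends the gain to zero with the shocks held fixed, and concludes that low inflation is a rare departure from the Nash outcome. We let the size $\sigma$ of the shocks go to zero with gain $\lambda=\sigma^a$, and find three regimes. If $a<1$, which includes every fixed gain, the stationary distribution concentrates on the Ramsey outcome. If $1<a<4$, inflation cycles with an explicit period, and its ratio to the Nash rate has a $\mathrm{Beta}(3/2,1/2)$ limit law. If $a>4$, the distribution concentrates on the Nash outcome. Thus discounted least squares alone can sustain the commitment outcome.
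\end{abstract}

\maketitle

\section{Introduction}

In October 1979 the Federal Reserve under Paul Volcker changed its operating procedures in order to bring down inflation. Consumer price inflation, above 14 percent in early 1980, was below 4 percent in 1983, and it stayed moderate for almost four decades. \citet{S99} gave an influential account of this episode in which the policy maker cannot commit and never acquires the correct model. The government fits a Phillips curve by least squares, discounts old data, and optimizes against its current estimate. Its self-confirming equilibrium has the high Nash inflation rate of \citet{KP77}. From time to time, however, beliefs escape from the equilibrium and inflation falls to near the Ramsey rate, the one that a committed government would choose.

Does such a conquest of inflation last? In the simulations of \citet{Sims88} and \citet{Chung90}, a government that uses a Kalman filter can stay near the Ramsey outcome. In \citet{S99} and \citet{CWS02}, a government that uses discounted least squares always drifts back to the Nash outcome. \citet{SW05} trace the difference to the government's prior about parameter drift. This leaves open whether discounted least squares can itself sustain low inflation and, more generally, what long-run distribution of inflation it produces.

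The available theory comes from the large deviation analysis of \citet{CWS02} and \citet{W19}. It has three features:
\begin{enumerate}
\item It holds the shocks fixed and sends the gain to zero. In this limit the economy is almost always near the Nash outcome.
\item It studies one departure from the equilibrium, through its probability and its most likely route.
\item For Gaussian shocks, it finds that route numerically.
\end{enumerate}
\citet{KBS14} approximate escape times using a linear diffusion, and they question whether large deviation theory describes escape times at economically plausible gains. To our knowledge, the long-run distribution has not been identified outside the limit in (1).

We identify it when the shocks are small. Let $\sigma$ be the size of the shocks, $\lambda$ the gain, and $N$ the Nash inflation rate. Theorem \ref{thm:main} says the following.
\begin{itemize}
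\item If $\lambda$ is large relative to $\sigma$, inflation is near the Ramsey rate almost all of the time.
\item If $\lambda$ lies between $\sigma^4$ and $\sigma$, inflation climbs slowly from the Ramsey rate to the Nash rate and then collapses. A cycle takes about $\pi N/(2\lambda\sigma)$ periods. The limit law of inflation is a Beta distribution with mean $3N/4$.
\item If $\lambda$ is below $\sigma^4$, inflation is near the Nash rate almost all of the time.
\end{itemize}
The model is unchanged: shocks are Gaussian, and we use no projection facility and no special prior. The first case answers the question of sustainability. It also shows that the order of limits matters, since a fixed gain with vanishing shocks selects the Ramsey outcome and a vanishing gain with fixed shocks selects the Nash outcome.

Several ideas in our analysis have precedents. Adaptive controllers that lack excitation are known to generate their own bursts \citep{A85}. In a pricing duopoly, \citet{CW24} find that the threshold beyond which revisions of beliefs reinforce themselves is of order $\sigma^2$, and our proof for the Nash regime places a barrier at that scale. Confining sample paths near an attracting slow curve, and rescaling near a fold, are methods developed for stochastic differential equations by \citet{BG06}. The principle that noise removes a process from a repelling state appears in \citet{P90}. We do not invoke theorems from these works, and we prove the required estimates directly for the discrete-time algorithm.

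Section 2 describes the economy. Section 3 introduces learning and states the main theorem, and Section 4 explains it informally. Section 5 treats the Ramsey and Nash regimes, and Section 6 treats the cycle. Section 7 concludes. All proofs are in the appendices.

\section{Baseline Model and Equilibrium}

\subsection{Basic Setup}

We use the static model of \citet{CWS02}. In period $t$ the government sets a target $x_t$, which the public anticipates. Inflation $p_t$ and unemployment $U_t$ are
\[
p_t=x_t+\sigma W_t,\qquad U_t=u-\theta(p_t-x_t)+\kappa\sigma Z_t ,
\]
where the $W_t$ and $Z_t$ are independent standard normal variables. The constants $u,\theta,\kappa>0$ are fixed throughout. With $\xi_t=\kappa Z_t-\theta W_t$ we have $U_t=u+\sigma\xi_t$, so the target has no effect on unemployment. The government's loss is $\E(U_t^2+p_t^2)$. The Ramsey policy is therefore $x_t=0$.

\subsection{The Government's Model}

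The government believes that $U_t=\gamma_0+\gamma_1p_t+\text{noise}$. Its best response is
\begin{equation}\label{eq:br}
x(\gamma)=-\frac{\gamma_0\gamma_1}{1+\gamma_1^2}.
\end{equation}
If the target is constant, the population regression has slope $-\theta$ and passes through $(x,u)$. Together with \eqref{eq:br}, this gives a unique self-confirming equilibrium. Its target is the Nash rate $N=\theta u$.

\section{Dynamics of Beliefs}

\subsection{Layout}

Let $\varphi_t=(1,p_t)^\top$. For a gain $\lambda\in(0,1/2]$, discounted least squares is the recursion\footnote{Some papers put $R_{t-1}^{-1}$ in place of $R_t^{-1}$. The mean dynamics are the same, but only \eqref{eq:rls} minimizes a discounted sum of squares. Our results concern \eqref{eq:rls}.}
\begin{equation}\label{eq:rls}
R_t=R_{t-1}+\lambda(\varphi_t\varphi_t^\top-R_{t-1}),\qquad
\gamma_t=\gamma_{t-1}+\lambda R_t^{-1}\varphi_t(U_t-\varphi_t^\top\gamma_{t-1}),
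\end{equation}
and policy is $x_{t+1}=x(\gamma_t)$. The initial matrix is positive definite with upper left entry one.

It is convenient to track discounted moments. Write the other entries of $R_t$ as $m_t$ and $m_t^2+\sigma^2v_t$, so that $m_t$ is the discounted mean of inflation and $\sigma^2v_t$ is its discounted variance. Define
\[
g_t=-\gamma_{1t},\qquad q_t=g_tv_t,\qquad
\bar U_t=\gamma_{0t}+\gamma_{1t}m_t=u+\sigma\bar\xi_t .
\]
Here $g_t$ is the perceived tradeoff. The gap between the new target and past inflation is measured by
\begin{equation}\label{eq:G}
Y_t=\frac{x_{t+1}-m_t}{\sigma},\qquad G_t=(1+g_t^2)Y_t=\frac{g_t\bar U_t-m_t}{\sigma}.
\end{equation}
In particular,
\begin{equation}\label{eq:x}
x_{t+1}=g_t\bar U_t-g_t^2\sigma Y_t .
\end{equation}

Put $\beta=1-\lambda$, $h=\lambda/\sigma$, $D_{t+1}=Y_t+W_{t+1}$ and $e_{t+1}=\xi_{t+1}-\bar\xi_t$. In one-step formulas we drop dates and mark next period's state by a prime. Since $R_t\gamma_t=\beta R_{t-1}\gamma_{t-1}+\lambda\varphi_tU_t$, the recursion \eqref{eq:rls} is equivalent to
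\begin{equation}\label{eq:rec}
m'=m+\lambda\sigma D,\quad \bar\xi'=\bar\xi+\lambda e,\quad
v'=\beta(v+\lambda D^2),\quad q'=\beta(q-\lambda De).
\end{equation}
It follows that
\begin{equation}\label{eq:dG}
g'=\frac{gv-\lambda De}{v+\lambda D^2},\qquad
G'-G=-h\bar U\,\frac{D(e+gD)}{v+\lambda D^2}+\lambda(g'e-D).
\end{equation}

\subsection{Stationary Distributions}

The state $(m,\bar\xi,v,q)$ is a Markov chain on the set where $v>0$. Below, $C$ and $c$ denote positive constants that may change from line to line and do not depend on $\sigma$ or $\lambda$. We assume $\sigma\le1$, and $\E_t$ denotes expectation given the history through date $t$.

\begin{lemma}\label{lem:stat}
From any initial state, the time averages of the laws of the state are tight, and each limit point is a stationary distribution. Under every stationary distribution,
\[
\E(\sigma Y)^2\le C,\quad \E\bar\xi^2\le C\lambda,\quad \E v\le C/\sigma^2,\quad
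\E(g^2v)\le C,\quad \P(v\le\delta)\le6\sqrt\delta\ \ \text{for all }\delta>0 .
\]
\end{lemma}

A statement about all stationary distributions thus describes the long run from all initial beliefs.

\subsection{Summary of Long-Run Outcomes}

\begin{theorem}\label{thm:main}
Consider a sequence of economies with $\sigma\to0$ and $\lambda\in(0,1/2]$, each in any one of its stationary distributions. Fix $\alpha>0$.
\begin{enumerate}
\item[(i)] If $\lambda/\sigma\to\infty$, then $p_t\to0$ in probability.
\item[(ii)] If $\sigma^{4-\alpha}\le\lambda\le\sigma^{1+\alpha}$, then $p_t/N$ converges in distribution to the $\mathrm{Beta}(3/2,1/2)$ law, with density
\[
\frac2\pi\sqrt{\frac{y}{1-y}},\qquad 0<y<1 .
\]
\item[(iii)] If $\lambda\le\sigma^{4+\alpha}$, then $p_t\to N$ in probability.
\end{enumerate}
\end{theorem}

The law in (ii) does not depend on $u$, $\theta$ or $\kappa$. We also obtain the length of the cycle.

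\begin{proposition}\label{prop:period}
In case (ii), fix $0<\underline m<\overline m<N$. Let $\nu$ be the number of upcrossings of $[\underline m,\overline m]$ by $m_t$ in $n=\lceil\lambda^{-3}\rceil$ periods. Then $\lambda\sigma n/\nu\to\pi N/2$ in probability.
\end{proposition}

\section{Discussion of the Mechanism}

This section is informal, and the proofs do not use it.

Inflation varies for two reasons. Surprises have variance $\sigma^2$ and move unemployment. Changes in the target do not move unemployment. The regression mixes the two, so $g\approx\theta/v$ with $v\approx1+Y^2$. The government perceives a substantial tradeoff only while its own target moves by no more than the order of $\sigma$.

Each new observation revises the target by an amount of order $\lambda$. If $\lambda\gg\sigma$, these revisions already swamp the surprises. Then $v$ is large, the perceived tradeoff vanishes, and the government chooses the Ramsey policy.

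If $\lambda\ll\sigma$, a tradeoff can be sustained. The best response gives $m\approx gu$, and so
\[
Y\approx\pm\sqrt{(N-m)/m}.
\]
The positive branch is stable, because a faster rise in inflation flattens the estimated curve and slows the rise. The negative branch is unstable, because a faster fall also flattens the curve and speeds up the fall. On the positive branch $m$ rises by $\lambda\sigma Y$ per period. The time spent at level $m$ is thus proportional to $\sqrt{m/(N-m)}$, which is the Beta density.

The branches meet at $m=N$. There $G$ has noise of order $h$ and drift of order $-hG^2$, so it fluctuates on the scale $h^{1/3}$. The equilibrium is protected against values of $G$ only up to order $\sigma$. Inflation therefore collapses soon after reaching $N$ if $h^{1/3}\gg\sigma$, that is, if $\lambda\gg\sigma^4$.

\section{Analysis}\label{sec:analysis}

This section has three parts:
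\begin{enumerate}
\item for large gains, the government's revisions dominate the variance of inflation;
\item for small gains, sample paths cannot cross a region against the drift;
\item for very small gains, one such region keeps the economy at the Nash outcome.
\end{enumerate}
The proofs are in Appendix \ref{app:B}.

\subsection{Large Gains}

\begin{lemma}\label{lem:ramsey}
If $\sigma\to0$ and $\lambda/\sigma\to\infty$, then $v_t\to\infty$ in probability.
\end{lemma}

By Lemma \ref{lem:stat}, $g^2v$, $\bar U$ and $\sigma Y$ are bounded in probability. So $g_t\to0$ in probability, and \eqref{eq:x} gives Theorem \ref{thm:main}(i).

\subsection{Sample Path Bounds}

From now on $\sigma\to0$ and $\lambda\le\sigma^{1+\alpha}$. Put $L=\log(1/\lambda)$ and $n=\lceil\lambda^{-3}\rceil$. The letter $\ell$ stands for a quantity $CL^k$, where $C$ and $k$ may change from line to line. Note that $\ell h\to0$. Inequalities are asserted for all sufficiently small $\sigma$.

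We follow the stationary process from date $t_0=-\lceil\lambda^{-2}\rceil$ to date $n$. After $t_0$ we replace by zero each $W_t$ or $Z_t$ that exceeds $L$ in absolute value. This changes the path with probability $o(1)$, so it is enough to study time averages of the modified path. The modified shocks are independent and symmetric, with variance $1-O(\lambda^{10})$.

\begin{definition}
A state is regular if
\begin{gather*}
|\bar\xi|\le\ell\sqrt\lambda,\qquad 1-\ell\sqrt\lambda\le v\le C/\sigma^2,\qquad
|g-\theta/v|\le\ell\sqrt{\lambda/v},\\
-\ell\lambda\le g\le\theta+\ell\sqrt\lambda,\qquad -\sigma\le m\le N+\ell\sqrt\lambda,\qquad
|G|\le C/\sigma,\qquad G\le L^2v ,
\end{gather*}
with the constants supplied by the proof of the next lemma.
\end{definition}

The approximate drift of $G$ and the scale of its steps are
\begin{equation}\label{eq:mu}
\mu=\frac{hu}{v}\bigl(\theta-g(1+Y^2)\bigr)-\lambda Y,\qquad \omega=\frac hv+\lambda .
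\end{equation}
At a regular state $\lambda\le\omega\le3h$.

\begin{lemma}\label{lem:good}
At a regular state, for all values of the modified shocks,
\begin{equation}\label{eq:steps}
|G'-G|\le\ell h\ \text{ if }G\ge-L^3,\qquad G'\le G/2\ \text{ if }G<-L^3 .
\end{equation}
There is an event $\mathcal G$, with $\P(\mathcal G)\to1$, on which the states at dates $0,\dots,n$ are regular and, for all $0\le s<t\le n$,
\begin{align}
\Bigl|m_t-m_s-\lambda\sigma\sum_{j=s}^{t-1}Y_j\Bigr|&\le\ell\lambda\sigma\sqrt{t-s},\label{eq:mpath}\\
\Bigl|G_t-G_s-\sum_{j=s}^{t-1}\mu_j\Bigr|&\le\ell\sqrt\lambda\,\Omega+\ell\sqrt{h\Omega}
\quad\text{if }\max_{s\le j<t}|G_j|\le L^3,\label{eq:Gpath}
\end{align}
where $\Omega=\sum_{j=s}^{t-1}\omega_j$.
\end{lemma}

\begin{lemma}[Barriers]\label{lem:barrier}
Let $J=[z_1,z_2]\subset[-L^3/2,L^3]$ and $\delta\in(0,1]$ satisfy $\ell\sqrt\lambda=o(\delta)$ and $\ell h=o(\delta(z_2-z_1))$ for every $\ell$. Work on $\mathcal G$. Suppose that $\mu_t\ge\delta\omega_t$ whenever $s\le t<s'$ and $G_t\in J$. Then:
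\begin{enumerate}
\item[(a)] between dates $s$ and $s'$ inclusive, once $G\ge z_2$ it stays above $z_1$;
\item[(b)] any run of consecutive dates in $[s,s')$ with $G_t\in J$ has $\sum\omega_t\le4(z_2-z_1)/\delta$.
\end{enumerate}
If instead $\mu_t\le-\delta\omega_t$, then (b) holds, and once $G\le z_1$ it stays below $z_2$.
\end{lemma}

\subsection{Very Small Gains}

When $\lambda\le\sigma^{4+\alpha}$, there is a barrier at a small negative multiple of $\sigma$, whatever the level of inflation. Since $Y$ has time average close to zero, it cannot often be much above zero either. Hence $v$ is near one and $g$ is near $\theta$.

\begin{lemma}\label{lem:nash}
If $\lambda\le\sigma^{4+\alpha}$, then $x_t\to N$ in probability.
\end{lemma}

This is Theorem \ref{thm:main}(iii).

\section{Analysis of the Inflation Cycle}\label{sec:cycle}

Now let $\sigma^{4-\alpha}\le\lambda\le\sigma^{1+\alpha}$. Put $\tau=1/(\lambda\sigma)$ and $\rho=h^{1/3}$. Fix a small $\eps>0$, a number $\eps'\in(0,\eps)$, and $K=1/\eps$. A cycle starts at a date with $m\le\eps$ and has four consecutive stages:
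\begin{itemize}
\item the \emph{trough}, which ends when first $m\ge2\eps$;
\item the \emph{reflation}, which ends when first $m\ge N-\eps'$;
\item the \emph{peak}, which ends when first $m\le\eps$ or $G\le-K$;
\item the \emph{stabilization}, possibly empty, which ends when first $m\le\eps$.
\end{itemize}
We show that reflations take up nearly all of the time. Only dates in $[0,n]$ are counted.

\subsection{Troughs, Stabilizations and Reflations}

\begin{lemma}\label{lem:short}
On $\mathcal G$, each trough and each stabilization lasts at most $C\eps\tau$ periods, where $C$ does not depend on $\eps$. Each trough ends with $G\ge-2$.
\end{lemma}

\begin{lemma}\label{lem:reflation}
Let $F$ be bounded and continuous. Uniformly on $\mathcal G$, each completed reflation satisfies
\[
\frac1\tau\sum_{t\in\text{reflation}}F(x_{t+1})
=\int_{2\eps}^{N-\eps'}F(m)\sqrt{\frac m{N-m}}\,dm+o(1).
\]
It ends with $0\le G\le K/3$, and during it $m$ never falls by more than $o(1)$. A reflation cut off at date $n$ lasts $O(\tau)$ periods.
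\end{lemma}

\subsection{Peaks}

The peak is the delicate stage. We must rule out a long stay near the equilibrium, and also a slow descent along the unstable branch. One estimate does both. Define
\[
\Phi(m)=\sqrt{N+\rho^2-m}.
\]

\begin{lemma}\label{lem:peak}
Let $s<n$ be a stopping time at which the state is regular, $m_s>\eps$ and $|G_s|<K$. Let $\bar s$ be the first later date at which one of these three conditions fails, or $n$ if that is earlier. Then
\[
\E_s[\bar s-s]\le C_\eps\,\tau\,\bigl(\Phi(m_s)+\rho\bigr),
\]
where $C_\eps$ does not depend on $\eps'$.
\end{lemma}

A peak that follows a reflation thus has expected length at most $C_\eps\tau(\sqrt{\eps'}+2\rho)$. Appendix \ref{app:C} proves these lemmas and deduces Theorem \ref{thm:main}(ii) and Proposition \ref{prop:period}.

\section{Conclusion}

Whether a learning government keeps inflation low depends on how fast it forgets relative to the size of the shocks. If it forgets quickly, its own changes of policy reveal that there is no systematic tradeoff, and it attains the commitment outcome. If it forgets more slowly, it repeatedly relearns the false tradeoff and inflation cycles. The self-confirming equilibrium describes the long run when the gain is below the fourth power of the size of the shocks.

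Our theorem covers $\lambda=\sigma^a$ for every exponent except $a=1$ and $a=4$. It does not describe the transitions at these two exponents. Nor does it cover versions of the model in which the Phillips curve includes lags.

\appendix

\section{Construction of Stationary Distributions}

\begin{proof}[Proof of Lemma \ref{lem:stat}]
Let $y=\sigma Y$. By \eqref{eq:G}, $my=g\bar Uy-(1+g^2)y^2\le\bar U^2/4-y^2$. Hence
\[
\E_tm_{t+1}^2=m_t^2+2\lambda m_ty_t+\lambda^2(y_t^2+\sigma^2)
\le m_t^2+\lambda\bigl(\bar U_t^2/2+\sigma^2-y_t^2\bigr).
\]
The process $\bar\xi_t$ is a stable Gaussian autoregression with stationary variance at most $C\lambda$. Summing the display gives, from any initial state,
\begin{equation}\label{eq:ces}
\limsup_{T\to\infty}\frac1T\sum_{t<T}\E y_t^2\le C .
\end{equation}
Next, \eqref{eq:rec} and the Cauchy--Schwarz inequality give
\begin{equation}\label{eq:sums}
v_t=\beta^tv_0+\lambda\sum_{j<t}\beta^{j+1}D_{t-j}^2,\qquad
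|q_t|\le\beta^t|q_0|+\Bigl(v_t\,\lambda\sum_{j<t}\beta^{j+1}e_{t-j}^2\Bigr)^{1/2}.
\end{equation}
For $k>0$ we have $\E_t\exp(-kD_{t+1}^2)\le(1+2k)^{-1/2}$, whatever the value of $Y_t$. Also $\beta^{j+1}\ge1/8$ for $j<1/\lambda$. So for $t\ge1/\lambda$, successive conditioning and Bernoulli's inequality give
\[
\E\exp(-kv_t)\le(1+k\lambda/4)^{-1/(2\lambda)}\le(1+k/4)^{-1/2}.
\]
Taking $k=1/\delta$ yields $\P(v_t\le\delta)\le6\sqrt\delta$.

Thus the averaged laws of $y$, $\bar\xi$, $v$, $1/v$ and $q$ are tight. So are those of $g=q/v$ and $m=g\bar U-(1+g^2)y$. The transition map is continuous in the state, so limit points are stationary by the Krylov--Bogolyubov argument.

Now take any stationary distribution. Apply \eqref{eq:ces} conditionally on the initial state to $\min(y^2,k)$, use the reverse Fatou lemma, and let $k\to\infty$. This gives $\E y^2\le C$. Letting the initial date in \eqref{eq:sums} tend to $-\infty$ gives $\E v\le\E D^2\le C/\sigma^2$ and $\E(q^2/v)\le\E e^2\le C$. The other two bounds were shown above.
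\end{proof}

\section{Proofs for the Results in Section \ref{sec:analysis}}\label{app:B}

\subsection{Large Gains}

\begin{proof}[Proof of Lemma \ref{lem:ramsey}]
Fix $k>0$ and let $T=\lceil1/\lambda\rceil$, so that $\beta^{T+1}\ge1/16$. Suppose $v_{T+1}\le k$. By \eqref{eq:rec}, $v_t\le16k$ for $0\le t\le T$, and $\lambda\sum_{t=1}^{T+1}D_t^2\le16k$. Hence $\sum_{t=1}^T(D_t^2+D_{t+1}^2)\le32kT$, and at least half of the events
\[
\mathcal A_t=\{v_{t-1}\le16k,\ D_t^2+D_{t+1}^2\le64k\},\qquad 1\le t\le T,
\]
occur. By Markov's inequality and stationarity, $\P(v\le k)\le2\P(\mathcal A_1)$.

Fix a large $H$. Let $\mathcal B$ be the event that $|D_1|\ge1/H$, $\bar U_0\ge u/2$, and $|e_1|,|g_1|,|W_2|\le H$. The variable $D_1$ is conditionally normal with variance one, and Lemma \ref{lem:stat} shows that $e_1$ and $g_1$ are bounded in probability. So $\limsup_{\sigma\to0}\P(\mathcal B^c)$ tends to zero as $H\to\infty$.

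On $\mathcal A_1\cap\mathcal B$ we have $|Y_1|\le8\sqrt k+H$. The identity
\[
\sigma(1+g_1^2)Y_1=g_1\bar U_0+\lambda\sigma g_1e_1-m_1
\]
then gives $|g_1-m_1/\bar U_0|\le C_{k,H}\,\sigma$.

Condition on the history through date $0$ and on $W_1$. This fixes $v_0$, $\bar U_0$, $D_1$ and $m_1$. By \eqref{eq:dG}, $g_1$ is then normal, with standard deviation $\kappa\lambda|D_1|/(v_0+\lambda D_1^2)$. This is at least $\kappa\lambda/(48kH)$ when $v_0\le16k$ and $1/H\le|D_1|\le8\sqrt k$. Therefore $\P(\mathcal A_1\cap\mathcal B)\le C_{k,H}\,\sigma/\lambda\to0$. Letting $H\to\infty$ proves the lemma.
\end{proof}

\subsection{Sample Path Bounds}

\begin{proof}[Proof of Lemma \ref{lem:good}]
\emph{Step 1: a martingale bound.}
Let $M_{j+1}$ be martingale differences with $|M_{j+1}|\le H_j$, where $H_j$ is known at date $j$. By Hoeffding's lemma, for each $\vartheta>0$ we have $|\sum M_{j+1}|\le\vartheta\sum H_j^2/2+L^2/\vartheta$ except with probability $2\exp(-L^2)$. Apply this to the $O(L)$ powers of two in $[\lambda^{11},\lambda^{-2}]$ and choose the best one. Except with probability $O(L\exp(-L^2))$,
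\begin{equation}\label{eq:mart}
\Bigl|\sum M_{j+1}\Bigr|\le2L\Bigl(\lambda^2+\sum H_j^2\Bigr)^{1/2}
\quad\text{whenever }\sum H_j^2\le\lambda^{-20}.
\end{equation}
We use \eqref{eq:mart} for $O(n^2)$ sums, so with probability tending to one it holds for all of them. In particular \eqref{eq:mpath} holds.

By Lemma \ref{lem:stat}, Markov's inequality and $\sigma\ge\lambda$, we may also assume that $|Y_t|,v_t,|q_t|\le\lambda^{-7}$ for $t_0\le t\le n$, and that $|\bar\xi_{t_0}|\le L\sqrt\lambda$. The event $\mathcal G$ is the intersection of these events. Steps 2, 3 and 4 each discard $O(L^2/\lambda)$ further initial dates. This reduces initial values by a factor $\exp(-L^2)$, and it leaves all dates $t\ge0$.

\emph{Step 2: moments.}
Applying \eqref{eq:mart} to $\lambda\sum_j\beta^j\xi_{t-j}$ gives $|\bar\xi_t|\le\ell\sqrt\lambda$. For $t_0<s\le t$ put $w_s=\lambda\beta^{t-s+1}$, and let $V_t=\sum_sw_sY_{s-1}^2$. By \eqref{eq:mart},
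\[
\sum w_sW_s^2=1+O(\ell\sqrt\lambda),\qquad \sum w_sW_s\xi_s=-\theta+O(\ell\sqrt\lambda),
\]
and both $\sum w_sY_{s-1}W_s$ and $\sum w_sY_{s-1}\xi_s$ are $O(\ell\sqrt{\lambda(1+V_t)})$. Expanding $D_s^2$ gives
\begin{equation}\label{eq:vV}
v_t=(1+V_t)\bigl(1+O(\ell\sqrt\lambda)\bigr).
\end{equation}
By Cauchy--Schwarz, $|\sum w_sD_s\bar\xi_{s-1}|\le\ell\sqrt{\lambda v_t}$. Hence $|q_t-\theta|\le\ell\sqrt{\lambda v_t}$, which is the bound on $|g-\theta/v|$. It implies $g\le\theta+\ell\sqrt\lambda$. Minimizing $\theta/v-\ell\sqrt{\lambda/v}$ over $v$ gives $g\ge-\ell\lambda$.

\emph{Step 3: the level of inflation.}
Let $\bar W_t=\lambda\sum_{t_0<s\le t}\beta^{t-s}W_s$, which is $O(\ell\sqrt\lambda)$, and let $\tilde m=m-\sigma\bar W$. By \eqref{eq:G} and \eqref{eq:rec},
\[
\tilde m'=\tilde m+\frac{\lambda}{1+g^2}\bigl(g\bar U+g^2\sigma\bar W-\tilde m\bigr).
\]
So $\tilde m'$ is a convex combination of $\tilde m$ and a point of $[-\ell\lambda-\ell\sigma\sqrt\lambda,\,N+\ell\sqrt\lambda]$, with weight at least $c\lambda$ on that point. Since $\ell\lambda=o(\sigma)$, we get $-\sigma\le m\le N+\ell\sqrt\lambda$. Then $|Y|\le|G|\le C/\sigma$ by \eqref{eq:G}, and $v\le C/\sigma^2$ by \eqref{eq:vV}.

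\emph{Step 4: the bound $G\le L^2v$.}
The bounds obtained so far give $|e|\le CL$, $\lambda|D|\le\ell h$ and, by \eqref{eq:dG}, $|g'|\le|g|+\ell\sqrt\lambda\le C$. Also $-gD^2\le\ell\lambda D^2\le|D|$. So \eqref{eq:dG} gives
\begin{equation}\label{eq:up}
G'-G\le\ell h\,(1+|G|/v).
\end{equation}
If $G\le L^2v/2$, then \eqref{eq:up} and $v'\ge\beta v$ give $G'\le L^2v'$.

Suppose instead that $G>L^2v/2$. Then $v\le C/\sigma$, so $\lambda v\le Ch$ and $g\ge\theta/(2v)$. Also $D\ge cG$. Thus $gD\ge cL^2>|e|$, and the first term of $G'-G$ in \eqref{eq:dG} is negative. Hence $G'\le(1-c\lambda)G$. Moreover $D^2\ge2v$, so $v'\ge v$. The ratio $G/v$ therefore falls geometrically until it is at most $L^2/2$, and afterwards it never exceeds $L^2$.

\emph{Step 5: increments.}
Consider any regular state. If $G<-L^3$, then \eqref{eq:up} gives $G'\le G/2$. If $G\ge-L^3$, then
\begin{equation}\label{eq:D}
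|D|\le\ell v,\qquad \lambda|D|\le\ell h,\qquad
|gD|\le\theta|D|/v+\ell\sqrt{\lambda D^2/v}\le\ell .
\end{equation}
Substituting in \eqref{eq:dG} gives $|G'-G|\le\ell h$. This proves \eqref{eq:steps}.

Finally let $|G|\le L^3$. In \eqref{eq:dG}, replace $\bar U$, $e$, $v+\lambda D^2$ and $g'$ by $u$, $\xi$, $v$ and $g$. Each replacement costs $O(\ell\sqrt\lambda\,\omega)$. The result is
\begin{equation}\label{eq:decomp}
G'-G=\mu+M+O(\ell\sqrt\lambda\,\omega),\qquad M=-\frac{hu}{v}\,\zeta+\lambda(g\xi-W),
\end{equation}
where
\[
\zeta=\kappa WZ+\kappa YZ+(2g-\theta)YW+(g-\theta)(W^2-\E W^2).
\]
The term $M$ has conditional mean zero and $|M|\le\ell\omega$. Apply \eqref{eq:mart} to $M$, set to zero at dates when the state is not regular or $|G|>L^3$. Since $\lambda^2\le\sum\omega_j^2\le3h\Omega$, this gives \eqref{eq:Gpath}.
\end{proof}

\begin{proof}[Proof of Lemma \ref{lem:barrier}]
Suppose $G_j\in J$ for $t_1\le j<t_2$, and let $\Omega$ be the sum of $\omega_j$ over these dates. By \eqref{eq:Gpath},
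\[
G_{t_2}-G_{t_1}\ge\delta\Omega-\ell\sqrt\lambda\,\Omega-\ell\sqrt{h\Omega}
\ge\delta\Omega/2-\ell h/\delta .
\]
By \eqref{eq:steps}, $G_{t_2}\le z_2+\ell h$, which gives (b). Also by \eqref{eq:steps}, a passage from $G\ge z_2$ to $G\le z_1$ contains such a run with $G_{t_1}\ge z_2-\ell h$ and $G_{t_2}\le z_1$. This contradicts the display and proves (a). The case of negative drift is symmetric, because \eqref{eq:steps} also rules out upward jumps from below $-L^3$ to $-L^3/2$ or above.
\end{proof}

\subsection{Very Small Gains}

\begin{proof}[Proof of Lemma \ref{lem:nash}]
Here $\ell\sqrt\lambda=o(\sigma^2)$. Work on $\mathcal G$, fix a small $\eps>0$, and let $J=[-2\eps\sigma,-\eps\sigma]$. For $G\in J$ we have $-2\eps\sigma\le Y\le-c\eps\sigma$. Since $\theta-g\ge-\ell\sqrt\lambda$ and $\lambda=h\sigma$,
\[
\mu\ge-Ch\bigl(\ell\sqrt\lambda+\eps^2\sigma^2\bigr)+c\eps h\sigma^2\ge c\eps\sigma^2\omega .
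\]
Lemma \ref{lem:barrier} applies with $\delta=c\eps\sigma^2$, because $\ell h/\sigma^3=\ell\lambda/\sigma^4\to0$.

Let $k=\lceil\lambda^{-2}\rceil$. If $G<-\eps\sigma$ at all dates before $k$, then \eqref{eq:mpath} makes $m$ fall by at least $c\eps\sigma^2/\lambda-\ell\sigma$. This tends to infinity, which contradicts regularity. So $G$ reaches $-\eps\sigma$ by date $k$, and $Y_t\ge-2\eps\sigma$ for $k\le t\le n$.

Write $\langle\cdot\rangle$ for the average over $k\le t<n$. By \eqref{eq:mpath}, $|\langle Y\rangle|\le C\lambda^2/\sigma+\ell\lambda^{3/2}=o(\sigma)$. Hence $\langle|Y|\rangle\le5\eps\sigma$. Since $|Y|\le C/\sigma$, it follows that $\langle Y^2\rangle\le C\eps$. Summing the recursion for $v$ and using the law of large numbers for $W^2$, we get with probability tending to one
\[
\langle v\rangle\le C\lambda^2/\sigma^2+\langle D^2\rangle\le1+C\sqrt\eps .
\]
As $v\ge1-o(1)$, this gives $\langle|v-1|\rangle\le C\sqrt\eps$, and so $\langle|g-\theta|\rangle\le C\sqrt\eps$. By \eqref{eq:x}, $\langle|x_{t+1}-N|\rangle\le C\sqrt\eps$. Stationarity now gives $\E\min(|x_t-N|,1)\le C\sqrt\eps+o(1)$, and $\eps$ is arbitrary.
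\end{proof}

\section{Proofs for the Results in Section \ref{sec:cycle}}\label{app:C}

\subsection{Preliminaries}

In this regime $\ell\sigma\to0$ and $\sigma/\rho\le\sigma^{\alpha/3}$. The identities $\sqrt\lambda=\rho^2(\sigma/\rho)^{1/2}$ and $\sigma^2=\sqrt\lambda\,(\sigma/\rho)^{3/2}$ show that, for every $\ell$,
\begin{equation}\label{eq:scales}
\ell\sigma=o(\rho),\qquad \ell\sqrt\lambda=o(\rho^2),\qquad \ell\sigma^2=o(\sqrt\lambda).
\end{equation}

Consider a regular state with $m\ge\eps$ and $G\ge-L^3$. Then $g=(m+\sigma G)/\bar U\ge\eps/(2u)$, so $v\le C_\eps$. Consequently $G\le L^3$, and $\omega$ is of order $h$. Substituting $1/v=g/\theta+O(\ell\sqrt\lambda)$ in \eqref{eq:mu} gives
\begin{equation}\label{eq:b}
\mu=h\bigl[b(m,G)+O(\ell\sqrt\lambda)\bigr],\qquad
b(m,z)=u\hat g\Bigl(1-\frac{\hat g(1+\hat y^2)}{\theta}\Bigr)-\sigma\hat y ,
\end{equation}
where $\hat g=(m+\sigma z)/u$ and $\hat y=z/(1+\hat g^2)$. The function $b$ is smooth in $(m,z,\sigma)$. At $\sigma=0$ it equals
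\[
b_0(m,z)=\frac{m(N-m)}{N}-\frac{m^2z^2}{N(1+m^2/u^2)^2},
\]
and $b=b_0+O(\ell\sigma)$ for $|z|\le L^3$. For $m<N$, the roots of $b_0(m,\cdot)$ are $\pm G_*(m)$, where
\[
G_*(m)=(1+m^2/u^2)\,Y_*(m),\qquad Y_*(m)=\sqrt{(N-m)/m}.
\]
We take $\eps$ so small that $G_*(2\eps)>5$ and $G_*<K/4$ on $[\eps,N)$. At regular states we then have
\begin{equation}\label{eq:outer}
\mu\le-c_\eps\omega\qquad\text{if }m\ge\eps\text{ and }K/3\le|G|\le L^3 .
\end{equation}

\subsection{Troughs, Stabilizations and Reflations}

\begin{proof}[Proof of Lemma \ref{lem:short}]
A nonempty stabilization starts with $G\le-K$. By \eqref{eq:outer} and Lemma \ref{lem:barrier}, $G<-K/2$ throughout it. So $Y\le-cK$, with $c$ independent of $\eps$. By \eqref{eq:mpath} it lasts at most $C\tau/K=C\eps\tau$ periods.

Now consider a trough. When $m\le2\eps$ and $|G|\le3$ we have $g\le3\eps/u$. For small $\eps$ this gives
\begin{equation}\label{eq:low}
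\mu\ge\frac{hN}{2v}-\lambda Y .
\end{equation}

While $G<-1$ we have $Y\le-c$. By \eqref{eq:mpath} and $m\ge-\sigma$, a date with $G\ge-1$ arrives within $C\eps\tau$ periods, and until then $m\le\eps+o(1)$. On $[-2,-1]$, \eqref{eq:low} gives $\mu\ge c\omega$. So from that date on $G>-2$, up to and including the end of the trough.

Next let $v_*=N/(16\sigma)$. If $v\ge v_*/2$, then $g\le\sigma(C+\ell\sqrt h)$. Since $m\ge-\sigma$, this gives $-2\le G\le C$. Then $D^2\le CL^2\le v/2$, and so $v'\le(1-\lambda/2)v$. If $v<v_*/2$, then \eqref{eq:D} gives $v'\le(1+\ell h)v\le v_*$. Thus after $CL/\lambda$ more periods, $v\le v_*$ for the rest of the trough.

When $v\le v_*$ we have $hN/(4v)\ge4\lambda$, so \eqref{eq:low} gives $\mu\ge c\omega$ for $|G|\le3$. By Lemma \ref{lem:barrier}, $G$ exceeds $2$ within $C/\lambda$ periods and then stays above $1$. From then on $Y\ge c$, and \eqref{eq:mpath} ends the trough within $C\eps\tau$ periods. Since $L/\lambda=o(\tau)$, the lemma follows.
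\end{proof}

\begin{proof}[Proof of Lemma \ref{lem:reflation}]
Constants may depend on $\eps$ and $\eps'$. Fix a small $\delta>0$, and divide time into blocks of $k=\lceil1/\lambda\rceil$ periods from the start of the reflation. Suppose that a block starts at date $s$ with
\begin{equation}\label{eq:ind}
3\eps/2\le m_s<N-\eps',\qquad G_s\ge-G_*(m_s)/2 .
\end{equation}
This holds for the first block, since there $m_s=2\eps+o(1)$ and $G_s\ge-2$. Write $G_*=G_*(m_s)$.

As long as $G\ge-3G_*/4$ within the block, we have $|G|\le L^3$ and $|m-m_s|\le\ell\sigma$. By \eqref{eq:b}, at such dates
\[
\mu\ge c_\delta\omega\ \text{ on }[-3G_*/4,\,G_*-\delta],\qquad
\mu\le-c_\delta\omega\ \text{ on }[G_*+\delta,\,L^3].
\]
By Lemma \ref{lem:barrier}, $G$ stays above $-3G_*/4$ throughout the block. It enters $[G_*-\delta,G_*+\delta]$ within $\ell/h$ periods, and afterwards it stays within $2\delta$ of $G_*$.

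The initial $\ell/h$ periods contribute $\ell/h=o(k)$ to $\sum Y_t$. Also $g=m_s/u+o(1)$. So \eqref{eq:mpath} gives
\[
m_{s+k}-m_s=\frac k\tau\bigl(Y_*(m_s)+O(\delta)\bigr)>0 .
\]
Thus \eqref{eq:ind} holds for the next block, unless $m$ has reached $N-\eps'$. Within a block $x_{t+1}=m_s+o(1)$. The block therefore contributes
\[
(m_{s+k}-m_s)\Bigl(\frac{F(m_s)}{Y_*(m_s)}+O(\delta)\Bigr)
\]
to $\tau^{-1}\sum F(x_{t+1})$. These are the terms of a Riemann sum with mesh $O(\sigma)$, and $\delta$ is arbitrary. This proves the formula. The other claims follow from the same estimates.
\end{proof}

\subsection{Peaks}

\begin{proof}[Proof of Lemma \ref{lem:peak}]
Constants may depend on $\eps$. Divide $[s,\bar s)$ into blocks, each of which ends when $m$ has moved by at least $\sqrt\lambda$ from its initial value, or at $\bar s$. We study one block, relabel its first date as $s$, and call its end $T$. Put
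\[
r=\Phi(m_s),\qquad b(z)=b(m_s,z),\qquad
S=\lambda\sigma\,\E_s\sum_{t=s}^{T-1}(r+|G_t|).
\]
By regularity and \eqref{eq:scales}, $\rho/2\le r\le C$. The main step is to prove
\begin{equation}\label{eq:key}
\E_s[m_T-m_s]\ge cS-C\sigma^2L .
\end{equation}

\emph{Step 1: expansion.}
By \eqref{eq:b}, on $|z|\le K$ we have
\begin{equation}\label{eq:shape}
b(0)=\frac{m_s(N-m_s)}{N},\qquad |b'(0)|\le C\sigma,\qquad -C\le b''\le-c .
\end{equation}
Here and below, primes on $b$ and $f$ denote derivatives. In \eqref{eq:decomp}, the term $\kappa WZ$ is uncorrelated with the other terms of $\zeta$, and $\lambda=o(h)$. So at dates $t$ in the block,
\[
\E_t(G_{t+1}-G_t)^2=h^2\varsigma_t^2,\qquad c\le\varsigma_t^2\le C .
\]
The conditional mean of $G_{t+1}-G_t$ is $h[b(G_t)+O(\ell\sqrt\lambda)]$, and its absolute value is at most $\ell h$. Suppose that $f$ satisfies $|f'|\le C/w$ and $|f'''|\le C/w^3$ for some $w\ge c\sqrt{h/r}$. Write $\Delta f_t=f(G_{t+1})-f(G_t)$. Taylor's formula gives
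\begin{equation}\label{eq:taylor}
\E_t\Delta f_t=hf'(G_t)b(G_t)+\tfrac12h^2\varsigma_t^2f''(G_t)+o(hr).
\end{equation}
Indeed the two error terms are $\ell h\sqrt\lambda/w\le\ell hr\sqrt{\sigma/r}$ and $\ell h^3/w^3\le\ell(hr)^{3/2}$.

We distinguish two cases, using a large constant $\Lambda\ge2$ chosen in Step 2.

\emph{Step 2: the case $r>\Lambda\rho$.}
In this step constants do not depend on $\Lambda$. Now $b(0)$ is of order $r^2$, $\sigma=o(r)$, and $b(\pm K/2)<0$. By \eqref{eq:shape}, $b$ has roots $z_-<0<z_+$ in $(-K/2,K/2)$, both of order $r$ in absolute value, and
\[
b(z)=A(z)(z_+-z)(z-z_-),\qquad c\le A(z)\le C .
\]
Let $\chi$ be a fixed smooth function with values in $[0,1]$, equal to one on $(-\infty,1/4]$ and to zero on $[1/2,\infty)$. Put $d=z-z_-$ and $w^2=\Gamma h/r$, where $\Gamma$ is a constant. We require $\Lambda^3\ge\Gamma$, so that $w\le r$. Define $f$ by
\[
f'(z)=\frac{d}{d^2+w^2}\,\chi(z/z_+).
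\]
It satisfies the bounds required in Step 1.

For $z\le z_+/4$ we have
\[
f'b\ge c\,(r+|z|)\frac{d^2}{d^2+w^2},\qquad f''=\frac{w^2-d^2}{(d^2+w^2)^2}.
\]
If $|d|>w/2$, the first term in \eqref{eq:taylor} is at least $ch(r+|z|)$, and the second is at least $-Chr/\Gamma$. We fix $\Gamma$ so large that the first dominates. If $|d|\le w/2$, the first term is nonnegative, the second is at least $chr/\Gamma$, and $|z|\le Cr$.

For $z>z_+/4$ we have $f'b\ge0$ and $|f''|\le C/r^2$. Also $h^2/r^2\le hr/\Lambda^3$. Altogether,
\[
\E_t\Delta f_t\ge ch\,(r+|G_t|)\,\mathbf 1\{G_t\le z_+/4\}-Chr/\Lambda^3-o(hr).
\]
On the other hand, $Y_t$ has the sign of $G_t$ and comparable size, so
\[
Y_t\ge c\,(r+|G_t|)-C(r+|G_t|)\,\mathbf 1\{G_t\le z_+/4\}.
\]
Add a suitable multiple of the first inequality to the second, and fix $\Lambda$ large. This gives
\[
Y_t+\frac Ch\,\E_t\Delta f_t\ge c\,(r+|G_t|).
\]
The oscillation of $f$ on $[-K-1,K+1]$ is at most $CL$. Sum over the block, take expectations, and multiply by $\lambda\sigma$. Since $\E_s[m_T-m_s]=\lambda\sigma\E_s\sum Y_t$ and $\lambda\sigma/h=\sigma^2$, we obtain \eqref{eq:key}.

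\emph{Step 3: the case $r\le\Lambda\rho$.}
Now $\Lambda$ is fixed. Write $z=\rho y$. By \eqref{eq:shape}, $-b(z)/\rho^2\ge cy^2-C$. For a constant $k$, define $f$ by
\[
f'(z)=-\frac{\psi(y)}{\rho},\qquad \psi(y)=\frac{\exp(-k\arctan y)}{\sqrt{1+y^2}} .
\]
Step 1 applies with $w=\rho$. Since $h=\rho^3$, the two main terms in \eqref{eq:taylor} add up to
\[
h\rho\,\psi(y)\Bigl[-\frac{b(z)}{\rho^2}+\frac{\varsigma_t^2}{2}\,\frac{k+y}{1+y^2}\Bigr].
\]
The bracket is at least $c(1+y^2)+ck/(1+y^2)-C$, with $c$ and $C$ independent of $k$. For a large fixed $k$ this exceeds $c(1+y^2)/2$. Hence $\E_t\Delta f_t\ge ch(r+|G_t|)$.

Again the oscillation of $f$ on $[-K-1,K+1]$ is at most $CL$. Summing gives $S\le C\sigma^2L$. Since $\E_s[m_T-m_s]\ge-S$, \eqref{eq:key} holds in this case too.

\emph{Step 4: summing over blocks.}
Let $\eta$ be the conditional probability that $T=\bar s$. If $T<\bar s$, then $|m_T-m_s|\ge\sqrt\lambda$. Using $\E_s[T-s]\le S/(\lambda\sigma r)$, we get
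\[
(1-\eta)\sqrt\lambda\le\E_s|m_T-m_s|\le S+\lambda\sigma\sqrt{\E_s[T-s]}
\le2S+\frac{\lambda\sigma}{r}\le2S+\sigma^2 .
\]
By \eqref{eq:scales}, $2S+\eta\sqrt\lambda\ge\sqrt\lambda/2$, and so $\sigma^2L=o(S+\eta\sqrt\lambda)$. Thus \eqref{eq:key} implies
\[
\E_s[m_T-m_s]\ge cS-\eta\sqrt\lambda .
\]
The state at $T-1$ is regular and the shocks are bounded, so $m_T<N+\rho^2$. The function $\Phi$ is concave, with slope $-1/(2r)$ at $m_s$. Therefore
\[
\E_s\Phi(m_T)\le\Phi(m_s)-\frac{cS}{2r}+\frac{\eta\sqrt\lambda}{2r}
\le\Phi(m_s)-\frac c\tau\,\E_s[T-s]+\eta\rho .
\]
Sum this over the blocks. Exactly one block ends at $\bar s$, so the terms $\eta$ have expected sum one. Since $\Phi\ge0$, the lemma follows.
\end{proof}

\subsection{The Limit Distribution and the Period}

\begin{proof}[Proof of Theorem \ref{thm:main}(ii)]
Work on $\mathcal G$. If $m_0\le\eps$, a cycle starts at date $0$. Otherwise, by \eqref{eq:outer} and Lemma \ref{lem:barrier}, within $\ell/h$ periods either $m\le\eps$ or $G\le K/3$. From then on the path follows the four stages, beginning with a trough, a peak or a stabilization.

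Every peak starts with $G\le K/3$. By \eqref{eq:outer} and Lemma \ref{lem:barrier}, $G<K/2$ during it. So on $\mathcal G$ the peak ends at the date $\bar s$ of Lemma \ref{lem:peak}.

Let $\mathcal T=\int_{2\eps}^{N-\eps'}\sqrt{m/(N-m)}\,dm$. By Lemma \ref{lem:reflation}, each completed reflation lasts $(\mathcal T+o(1))\tau$ periods. Since $n/\tau\to\infty$, at most $Cn/\tau$ cycles start on $\mathcal G$, with $C$ independent of $\eps$. Apply Lemma \ref{lem:short} to the troughs and stabilizations. Apply Lemma \ref{lem:peak} at each of the first $Cn/\tau$ stopping times at which a peak begins with the hypotheses of that lemma satisfied. A peak that precedes the first cycle has expected length $O(\tau)$. If $\phi$ is the fraction of dates in $[0,n)$ outside completed reflations, we obtain
\begin{equation}\label{eq:frac}
\E[\phi\,\mathbf 1_{\mathcal G}]\le C\eps+C_\eps\sqrt{\eps'}+o(1).
\end{equation}

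Let $F$ be bounded and continuous. By stationarity, $\E F(x_t)$ is the expected average of $F(x_{t+1})$ over $[0,n)$. Modifying the shocks changes this by $o(1)$. So Lemma \ref{lem:reflation} and \eqref{eq:frac} give
\[
\limsup_{\sigma\to0}\Bigl|\E F(x_t)-\frac1{\mathcal T}\int_{2\eps}^{N-\eps'}F(m)\sqrt{\frac m{N-m}}\,dm\Bigr|
\le2\|F\|_\infty\bigl(C\eps+C_\eps\sqrt{\eps'}\bigr).
\]
Let $\eps'\to0$ and then $\eps\to0$. Since $\int_0^N\sqrt{m/(N-m)}\,dm=\pi N/2$ and $p_t-x_t\to0$ in probability, the result follows.
\end{proof}

\begin{proof}[Proof of Proposition \ref{prop:period}]
Choose $2\eps<\underline m$ and $N-\eps'>\overline m$, and work on $\mathcal G$. By Lemma \ref{lem:reflation}, there are $(1-\phi)n/((\mathcal T+o(1))\tau)$ completed reflations, and each contains exactly one upcrossing.

In a trough $m<\underline m$. In a stabilization, and in the initial $\ell/h$ periods, $m$ rises by at most $o(1)$. Apart from one upcrossing in an unfinished reflation, each further upcrossing must therefore rise by at least $(\overline m-\underline m)/2$ during a peak. There $|Y|\le K$, so by \eqref{eq:mpath} this takes at least $c\tau/K$ periods. By Lemma \ref{lem:peak}, the expected number of such upcrossings on $\mathcal G$ is at most $(C_\eps\sqrt{\eps'}+o(1))\,n/\tau$.

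Combine these counts with \eqref{eq:frac}, and let $\sigma\to0$, then $\eps'\to0$, then $\eps\to0$. This gives $\nu\tau/n\to2/(\pi N)$ in probability.
\end{proof}

\end{document}
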